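# A short-range parent Hamiltonian for the scars of the PXP model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The revivals of a Néel state in Rydberg atom arrays are attributed to an approximate su(2) algebra of the PXP model. A deformation with exponentially decaying tails makes this algebra very accurate, and it has been asked whether an exact version exists with strictly short-range couplings. We show that it does. We give a Hermitian Hamiltonian with the same spin flips as the PXP chain, a four-site unit cell, and terms acting on at most eight sites. At every size $L=4M\ge8$ it has $L+1$ equidistant scarred eigenstates, and it carries one Néel state perfectly into the other along a matrix product state of bond dimension two. We also construct finite-range parent models on the hypercubic lattice in every dimension. Finally, we prove that an enlarged unit cell is needed: a translation-invariant finite-range chain with particle-hole symmetry cannot perform this transfer with bounded Schmidt rank.

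## I. Introduction

Experiments on Rydberg atoms have found that a chain prepared in the Néel state $|\mathbb Z_2\rangle=|●○●○\cdots\rangle$ oscillates between this state and its partner $|\mathbb Z_2'\rangle=|○●○●\cdots\rangle$, while other initial states relax quickly [1]. The effective description is the PXP model, in which an atom can flip only if its neighbours are unexcited. Its revivals come from a tower of quantum many-body scars [2], which behaves approximately like a large precessing spin.

Choi *et al.* [3] showed that dressing each flip with exponentially decaying couplings brings the return probability within about $10^{-6}$ of unity for 32 atoms. This suggested an ideal "parent" model with an exact su(2) algebra. The review by Papić [4] leaves open whether such a parent can be short-ranged.

Several works have come close. Bull, Desaules and Papić [5] improved the Néel algebra order by order, and found exact embeddings for other density waves. Omiya and Müller [6] obtained an exact tower from a strictly local extension of the PXP model, but their Hamiltonian is non-Hermitian. Windt and Pichler [7] obtained perfect revivals on the infinite complete bipartite graph. Most recently, Pandey and Bar Lev [8] solved the forward-scattering approximation exactly, leaving aside the leakage out of its subspace. On two-dimensional lattices, the deformations and geometries studied in Refs. [9, 10] give approximate revivals.

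In this paper we construct exact, Hermitian, finite-range parent models, in the sense of Box 1. Sec. II introduces the method. Sec. III presents the model for the chain, and Sec. IV treats higher dimensions. Sec. V explains why our models have an enlarged unit cell. Conclusions and open questions are given in Sec. VI. All results are analytical.

> **Box 1 | Exact parent models**
>
> Consider $N$ atoms on a bipartite lattice, with no two neighbours excited. Let $n_j$ and $P_j=1-n_j$ project on ● and ○, and let $X_j$ flip atom $j$. A *dressed PXP model* is
> $$H=\sum_j f_j\,X_j\prod_{i\sim j}P_i,\tag{1}$$
> where $f_j$ is a real function of the occupations of sites other than $j$. The PXP model has $f_j=1$, and the deformation of Ref. [3] is also of this form.
>
> Let $D$ be the Hamming distance from $\mathbb Z_2$. Write $H=H^++H^-$, where $H^\pm$ changes $D$ by $\pm1$. We call $H$ an *exact parent* if there are vectors $\phi_0=|\mathbb Z_2\rangle,\phi_1,\dots,\phi_N=|\mathbb Z_2'\rangle$ with
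> $$H^+\phi_n=(n+1)\phi_{n+1},\qquad H^-\phi_{n+1}=(N-n)\phi_n.\tag{2}$$
> These relations give $\|\phi_n\|^2=\binom Nn$ and define a spin $N/2$ on which $H=2J^x$. The tower thus has energies $-N,-N+2,\dots,N$, and
> $$e^{-iHt}|\mathbb Z_2\rangle=\sum_n(\cos t)^{N-n}(-i\sin t)^n\phi_n.\tag{3}$$
> The fidelity is $\cos^{2N}t$, and the state is $\mathbb Z_2'$ at $t=\pi/2$. This is much stronger than asking for revivals alone, which one could get by freezing a sublattice.

## II. Compressing a free spin

Our strategy is to start from decoupled groups of atoms, ignore the blockade between groups, and then remove the violations in a way that preserves Eq. (2).

Suppose that a group of $m$ atoms has operators $h^\pm$ and vectors $g_0,\dots,g_m$ obeying Eq. (2) with $N=m$. In terms of $G(z)=\sum_\mu z^\mu g_\mu$, this reads
$$h^+G=\partial_zG,\qquad h^-G=(mz-z^2\partial_z)G.$$
Let $\tilde H^\pm$ be the sums of $h^\pm$ over all groups. By the product rule, the coefficients $\tilde\phi_n$ of $z^n$ in $\bigotimes G(z)$ obey Eq. (2) for the whole system. In our examples they have the form
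$$\tilde\phi_n=\sum_{D(y)=n}\sqrt{\tilde w(y)}\,|y\rangle,\qquad \tilde w>0,$$
where $y$ runs over the auxiliary configurations.

Now let $\Phi$ map auxiliary configurations to blockaded ones without changing $D$. For $x$ in its image, define
$$w(x)=\sum_{\Phi(y)=x}\tilde w(y),\qquad V|x\rangle=\sum_{\Phi(y)=x}\sqrt{\frac{\tilde w(y)}{w(x)}}\,|y\rangle,\qquad \phi_n=\sum_{D(x)=n}\sqrt{w(x)}\,|x\rangle.\tag{4}$$
Different $x$ have disjoint preimages, so $V$ is an isometry. Moreover, $V\phi_n=\tilde\phi_n$. It follows that
$$H^\pm=V^\dagger\tilde H^\pm V\tag{5}$$
are adjoint to each other and obey Eq. (2) on the $\phi_n$.

This step resembles the lumping of a Markov chain and the reduction of a hypercube to a perfect-transfer chain [11]. The idea of obtaining Rydberg scars from a large spin in a bigger Hilbert space is due to Refs. [3, 6]. The remaining problem is locality, since the preimages of $\Phi$ generally correlate distant sites. Below we choose the groups so that the preimages factorise.

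## III. A parent of the PXP chain

### A. The model

Divide a ring of $L=4M\ge8$ sites into cells $k=1,\dots,M$, with sites $(k,1),\dots,(k,4)$. In $\mathbb Z_2$ every cell is ●○●○. Let $E_k$ project on the empty cell ○○○○, and set
$$u_k=n_{k,3}+\tfrac12E_k,\qquad v_k=n_{k,2}+\tfrac12E_k.$$
The model is Eq. (1) with
$$
\begin{aligned}
f_{k,1}&=\sqrt{\tfrac32\,(1+n_{k,3}+n_{k,4})},\\
f_{k,2}&=n_{k,4}\,(1+u_{k-1})+P_{k,4}\,\frac{2+u_{k-1}+v_{k+1}}{\sqrt2},\\
f_{k,3}&=n_{k,1}\,(1+v_{k+1})+P_{k,1}\,\frac{2+u_{k-1}+v_{k+1}}{\sqrt2},\\
f_{k,4}&=\sqrt{\tfrac32\,(1+n_{k,1}+n_{k,2})}.
\end{aligned}\tag{6}
$$
After expanding the sums, each term of $H$ acts on at most two adjacent cells. Every $f_j$ lies between $1$ and $2\sqrt2$, so $H$ has the same connected adjacency graph as the PXP model. It is real, and it anticommutes with the particle-hole operator $\mathcal C=\prod_j(1-2n_j)$. It is also symmetric under the reflection $(k,a)\to(-k,5-a)$, which exchanges the two Néel states.

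**Result 1.** *The model in Eq. (6) is an exact parent. Its tower is given by Eq. (4) with*
$$w(x)=\prod_k3^{\,1-n_{k,1}-n_{k,4}}\;2^{E_k}.\tag{7}$$

### B. The origin of the exact algebra

We first solve an open blockaded chain of four atoms $\alpha,\beta,\gamma,\delta$, with Hamiltonian
$$h=(1+n_\delta)X_\alpha P_\beta+\sqrt3\,\big(P_\alpha X_\beta P_\gamma+P_\beta X_\gamma P_\delta\big)+(1+n_\alpha)P_\gamma X_\delta.$$
Its raising part $h^+$ acts as follows.

| Configuration | Image under $h^+$ |
|---|---|
| ●○●○ | ○○●○ + √3 ●○○○ |
| ○○●○ | √3 ○○○○ |
| ●○○○ | ○○○○ + 2 ●○○● |
| ○○○○ | √3 ○●○○ + ○○○● |
| ●○○● | 2 ○○○● |
| ○●○○ | ○●○● |
| ○○○● | √3 ○●○● |
| ○●○● | 0 |

Define
$$g_0=|●○●○\rangle,\qquad g_1=|○○●○\rangle+\sqrt3\,|●○○○\rangle,\qquad g_2=\sqrt3\,\big(|○○○○\rangle+|●○○●\rangle\big),$$
$$g_3=|○●○○\rangle+\sqrt3\,|○○○●\rangle,\qquad g_4=|○●○●\rangle.$$
The table gives $h^+g_\mu=(\mu+1)g_{\mu+1}$. Reflection exchanges $h^+\leftrightarrow h^-$ and $g_\mu\leftrightarrow g_{4-\mu}$, which gives the lowering relation. Note that the amplitude of a configuration is $\sqrt3$ if the two middle atoms are unexcited, and $1$ otherwise.

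We place one such group across each cell boundary, on the sites $(k,3),(k,4),(k+1,1),(k+1,2)$. The auxiliary Hamiltonian is then
$$
\begin{aligned}
\tilde H=\sum_k\Big[&\sqrt3\,P_{k-1,4}X_{k,1}P_{k,2}+\sqrt3\,P_{k,3}X_{k,4}P_{k+1,1}\\
&+(1+n_{k+1,2})X_{k,3}P_{k,4}+(1+n_{k-1,3})P_{k,1}X_{k,2}\Big].
\end{aligned}\tag{8}
$$
The blockade holds everywhere except on the central bond of each cell, so the only forbidden cell that can occur is ○●●○. The auxiliary weight is
$$\tilde w=\prod_k3^{\,1-n_{k,4}-n_{k+1,1}}.$$

Let $\Phi$ replace every cell ○●●○ by ○○○○. This changes neither $D$ nor $\tilde w$. Each empty cell therefore has two preimages of equal weight, which gives Eq. (7). The isometry factorises as $V=\bigotimes_kV_k$, where
$$V_k|○○○○\rangle=\tfrac1{\sqrt2}\big(|○○○○\rangle+|○●●○\rangle\big),$$
and $V_k$ leaves the other seven cell states unchanged.

It remains to evaluate Eq. (5). Within one cell, the compression $O\mapsto V_k^\dagger OV_k$ leaves $P_1$ and $P_4$ unchanged and sends $n_2\mapsto v$ and $n_3\mapsto u$. In $X_1P_2$ and $P_3X_4$, it multiplies the matrix elements involving the empty cell by $1/\sqrt2$, which produces $f_{k,1}$ and $f_{k,4}$. The two inner flips become
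$$
\begin{aligned}
X_3P_4&\mapsto|●○●○\rangle\langle●○○○|+\tfrac1{\sqrt2}\big(|○○●○\rangle+|○●○○\rangle\big)\langle○○○○|+\text{h.c.},\\
P_1X_2&\mapsto|○●○●\rangle\langle○○○●|+\tfrac1{\sqrt2}\big(|○○●○\rangle+|○●○○\rangle\big)\langle○○○○|+\text{h.c.}
\end{aligned}
$$
By Eq. (8), their prefactors are $1+v_{k+1}$ and $1+u_{k-1}$, respectively. Adding the two gives $f_{k,2}$ and $f_{k,3}$. Hence $V^\dagger\tilde HV$ is the model in Eq. (6), and Result 1 follows from Sec. II.

> **Box 2 | A direct check**
>
> Result 1 can also be verified without the auxiliary system. The lowering relation in Eq. (2) says that, for every configuration $x$,
> $$\sum_{x'}\langle x'|H^+|x\rangle\sqrt{w(x')/w(x)}=L-D(x).$$
> By Eqs. (6) and (7), the flips in cell $k$ contribute
> $$3n_{k,1}+P_{k+1,1}(P_{k,4}-u_k)+(1+v_{k+1})u_k+(1+u_{k-1})(P_{k,1}-v_k).$$
> The first two terms come from sites 1 and 4, and the last two from the inner sites. Shift $k\to k+1$ in the last term and use $n_{k,4}n_{k+1,1}=0$. All products between neighbouring cells cancel, leaving
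> $$\sum_k(2+n_{k,1}-n_{k,4}+u_k-v_k)=\sum_k(2+n_{k,1}+n_{k,3}-n_{k,2}-n_{k,4})=L-D.$$
> The raising relation follows by reflection.

### C. Ergodicity breaking in the parent model

*The orbit.* Since $w$ is a product over cells and $D$ is a sum over cells, the state in Eq. (3) is the blockade projection of a product of cell states. It is therefore a matrix product state (MPS) of bond dimension two between cells, with bond index $n_{k,4}$. This MPS solves the Schrödinger equation exactly. In the language of the variational approach [12], the Néel orbit has zero quantum leakage.

*Entanglement.* Take any state in the span of the tower, and an interval of $\ell$ sites made of whole cells. The state couples the interval to its complement only through the interval's Hamming distance and its two end occupations. The Schmidt rank is thus at most $4(\ell+1)$, so the entanglement entropy is at most $\ln[4(\ell+1)]$.

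*Violation of eigenstate thermalisation.* Let
$$|\kappa\rangle=\tfrac12\big(|○○●○\rangle-\sqrt3\,|●○○○\rangle\big),\qquad \Pi_k=P_{k-1,4}\,|\kappa\rangle\langle\kappa|_k.$$
By Eq. (7), the projector $\Pi_k$ annihilates the whole tower, including its zero-energy member. At infinite temperature, by contrast, $\langle\Pi_k\rangle$ equals the probability of the pattern ○○○●○, which stays positive as $L\to\infty$. As in Ref. [13], any terms $\Pi_kO_k\Pi_k$ can be added to $H$ without affecting the revivals.

*The algebra does not extend to the whole space.* On the tower, $[H^+,H^-]=2D-L$. In the configuration with every cell ●○○○, however, the commutator has expectation value $-M/2$, whereas $2D-L=-2M$.

*The edge of the spectrum.* The complement of the $g_\mu$ in one group is spanned by
$$r_1=\sqrt3\,|○○●○\rangle-|●○○○\rangle,\qquad r_2=|○○○○\rangle-|●○○●\rangle,\qquad r_3=\sqrt3\,|○●○○\rangle-|○○○●\rangle.$$
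The table gives $h^+r_1=2r_2$, $h^+r_2=r_3$ and $h^+r_3=0$, so $h$ has eigenvalues $0,\pm2$ on this complement. Hence $\tilde H$ has a unique ground state at $-L$, and its next level is $-L+2$. By the min-max principle, a compression cannot lower either of these levels, and the tower attains both. The parent model therefore has a unique ground state, which belongs to the tower, and a gap of exactly $2$.

## IV. Higher dimensions

**Result 2.** *Let $\ell\ge4$ be even, with $2(\ell-2)^d\ge\ell^d$. On every $d$-dimensional periodic hypercubic lattice whose sides are multiples of $\ell$ and at least $3\ell$, there is an exact parent with bounded couplings $f_j\ge0$. The couplings have period $\ell$, and $f_j$ depends only on sites within $2\ell$ of $j$ in each coordinate.*

For example, $\ell=8$ works on the square lattice and $\ell=10$ on the cubic lattice.

### A. Groups and junctions

Tile the lattice with cubes of $m=\ell^d$ sites. A site is a *boundary* site if it has a neighbour in another cube, and an *interior* site otherwise. The bonds between different cubes form connected clusters, which we call *junctions*. Each junction is a small hypercube of at most $2^d$ sites, all in different cubes. Every boundary site lies in exactly one junction.

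Let $A$ be the sublattice excited in $\mathbb Z_2$, and $B$ the other one. Order the sites of a cube as $q_1,\dots,q_m$, with all $A$ sites first and with no two consecutive boundary sites. This is possible because, by the condition on $\ell$, each sublattice has at least as many interior sites as boundary sites. We can then follow each boundary $A$ site by an interior $A$ site, and precede each boundary $B$ site by an interior $B$ site. We use the same order in every cube.

Let $|\mu\rangle$ be the configuration of a cube in which exactly $q_1,\dots,q_\mu$ differ from $\mathbb Z_2$. It obeys the blockade inside the cube. The groups of Sec. II are the cubes, with
$$h^+=\sum_\mu\sqrt{(\mu+1)(m-\mu)}\,|\mu+1\rangle\langle\mu|,\qquad g_\mu=\binom m\mu^{1/2}|\mu\rangle.$$

To define $\Phi$, visit the bonds of each junction once, in a fixed periodic order, and replace ●● by ○○ whenever it is found. This only removes excitations, so the final configuration is blockaded.

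Let $\xi_j\in\{0,1\}$ record whether site $j$ differs from $\mathbb Z_2$. Each replacement is the comparator of a sorting network,
$$(\xi_A,\xi_B)\mapsto\big(\max(\xi_A,\xi_B),\,\min(\xi_A,\xi_B)\big).$$
Thus $\Phi$ preserves $D$ and is monotone in $\xi$. It follows that one additional flip at site $i$ of $y$ produces exactly one additional flip in $\Phi(y)$. That flip is at $i$ if $i$ is interior, and in the junction of $i$ otherwise. Equation (5) therefore has only single-flip matrix elements, and they are non-negative.

### B. Locality

The map $\Phi$ leaves interior sites unchanged. Because no two boundary sites are consecutive, the interior of a cube determines $\mu$ up to at most two adjacent values. These values differ at a single boundary site, so the remaining freedom of each cube belongs to a single junction.

Given the interiors, both the preimage of $x$ and its weights therefore factorise over junctions:
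$$V|x\rangle=|x_{\rm interior}\rangle\otimes\bigotimes_J|\eta_J(x)\rangle.\tag{9}$$
The unit vector $\eta_J$ depends only on $x$ in $J$ and in the interiors of the cubes that meet $J$. Likewise, $x$ lies in the image of $\Phi$ exactly when each interior pattern is realisable and each junction has a non-empty preimage. These are local conditions.

Let $x$ and $x'$ in the image differ at site $j$, with $D(x')=D(x)+1$. Their matrix element is
$$\langle x'|H^+|x\rangle=\sum_Q\langle x'|V^\dagger h_Q^+V|x\rangle.$$
By Sec. IV A, a cube $Q$ contributes only if it contains $j$ or meets the junction of $j$, so there are at most $2^d$ terms. For such a cube, every junction not meeting $Q$ has $\eta_J(x')=\eta_J(x)$ and contributes a factor of one. What remains depends only on $Q$ and the cubes touching it, and is at most $\|h^+\|$.

We define $f_j$ on all blockaded configurations by this local expression. We set it to zero if the local data of $x$ or $x'$ are not realisable. A flip with $f_j\ne0$ then preserves all the local conditions, so the image of $\Phi$ spans an invariant subspace. On this subspace $H$ coincides with Eq. (5), which proves Result 2.

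Unlike in Eq. (6), some of these couplings vanish. The tower therefore lives in one fragment of the blockaded Hilbert space.

## V. The role of translation symmetry

### A. No matrix product orbit

It is natural to ask whether the modulation in Eq. (6) can be removed. Let $T$ be translation by one site on an even ring, and consider
$$H_L=\sum_jT^jh_0T^{-j}.$$
Here $h_0$ is a fixed finite-range Hermitian operator that commutes with every $n_in_{i+1}$ and anticommutes with $\mathcal C$. This includes all translation-invariant finite-range models of the form (1), as well as models with multi-spin flips. No su(2) structure is assumed.

**Result 3.** *Suppose that $e^{-iH_L\tau}|\mathbb Z_2\rangle\propto|\mathbb Z_2'\rangle$ for a fixed $\tau$ and infinitely many even $L$. Then the half-ring Schmidt rank of $e^{-iH_L\tau/2}|\mathbb Z_2\rangle$ tends to infinity along these $L$. In particular, the orbit is not an MPS of bounded bond dimension.*

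The last step of the proof adapts a trace argument for hidden-Markov colourings, given by Holroyd and Liggett, who credit the result to Schramm [14].

Write $U=e^{-iH_L\tau/2}$ and $\psi=U|\mathbb Z_2\rangle$. Translating the hypothesis gives $U^2|\mathbb Z_2'\rangle\propto|\mathbb Z_2\rangle$. Since $\mathcal CU\mathcal C=U^{-1}$, we obtain
$$\mathcal C\psi\propto U^{-1}|\mathbb Z_2\rangle\propto U|\mathbb Z_2'\rangle=T\psi.\tag{10}$$
As $\mathcal C$ is diagonal, the distribution of configurations in $\psi$ is invariant under $T$.

Suppose that the Schmidt rank is at most $\chi$ along a subsequence. Pass to a further subsequence on which the probability of every finite word $a$ in the letters ○, ● converges, and call the limit $p(a)$. Placing the junction between two words $a$ and $b$ at the Schmidt cut shows that the matrix $p(ab)$ has rank at most $\chi^2$. The functions $p_a(b)=p(ab)$ therefore span a finite-dimensional space $W$.

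For each letter $s$, define $(M_sF)(b)=F(sb)$. Then $M_sp_a=p_{as}$, so $M_s$ acts on $W$. The blockade gives $M_●^2=0$, and hence $\operatorname{tr}M_●=0$. With $M_\pm=M_○\pm M_●$, this means
$$\operatorname{tr}M_+=\operatorname{tr}M_-.\tag{11}$$

We now evaluate both traces using the Lieb–Robinson bound for finite-range interactions [15], in the following form. If $O$ is supported on a fixed interval, each of $U^\dagger OU$ and $UOU^\dagger$ can be approximated by an operator supported within distance $R$ of that interval. The approximation has norm at most $\|O\|$, and the error is $O(\epsilon_R)$ uniformly in $L$, where $\epsilon_R^{1/R}\to0$. Below we take $R=\lfloor k/3\rfloor$, with $k$ large.

First, $(M_+^kp_a)(b)$ is the probability of finding $a$ and $b$ separated by $k$ arbitrary sites. The approximations of the two evolved projectors have disjoint supports, and $\mathbb Z_2$ is a product state. Hence
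$$(M_+^kp_a)(b)=p(a)\,p(b)+O(\epsilon_R).$$
Since $W$ is finite-dimensional, $\|M_+^k-\Gamma\|^{1/k}\to0$, where $\Gamma F=F(\emptyset)\,p$ is a projector of rank one. As $\Gamma=\lim_kM_+^k$, we have $(M_+-\Gamma)^k=M_+^k-\Gamma$. Thus $M_+-\Gamma$ is nilpotent, and $\operatorname{tr}M_+=1$.

Second, $(M_-^kp_a)(b)$ is the limit of $\langle\psi|O\,\mathcal C_\Lambda|\psi\rangle$. Here $O$ projects on the two words, and $\mathcal C_\Lambda$ is the parity of the $k$ sites $\Lambda$ between them. Choose a site $j$ near the middle of $\Lambda$ that is excited in $\mathbb Z_2$, and put $K=Un_jU^\dagger$. Then $K\psi=\psi$, while Eq. (10) gives $K\mathcal C\psi=0$.

The approximation $K_R$ is supported in $\Lambda$. It therefore commutes with $O$ and obeys $\mathcal C_\Lambda K_R\mathcal C_\Lambda=\mathcal CK_R\mathcal C$. Consequently,
$$
\begin{aligned}
\langle\psi|O\,\mathcal C_\Lambda|\psi\rangle&=\langle\psi|K_R\,O\,\mathcal C_\Lambda|\psi\rangle+O(\epsilon_R)\\
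&=\langle\psi|O\,\mathcal C_\Lambda\,\mathcal CK_R\mathcal C|\psi\rangle+O(\epsilon_R)=O(\epsilon_R).
\end{aligned}
$$
Hence $M_-$ is nilpotent, and $\operatorname{tr}M_-=0$. This contradicts Eq. (11) and proves Result 3.

### B. The smallest unit cell

The tower of Result 1 has *Jastrow form*: $\phi_n$ is given by the last formula in Eq. (4), with $w=\prod_jw_j$. Each $w_j\ge0$ is an $L$-independent function of finitely many sites near $j$. We say that the weights have period $q$ if $w_{j+q}$ is the translate of $w_j$.

**Result 4.** *If an exact parent has a Jastrow tower of period $q$ for all large even $L$ divisible by $q$, then $q\ge4$. The unit cell of Eq. (7) is therefore minimal.*

The norms in Box 1 give
$$\sum_xw(x)\,z^{D(x)}=(1+z)^L.\tag{12}$$
The left-hand side is the trace of a power of a finite transfer matrix, and traces of large powers determine all the nonzero eigenvalues. Equation (12) therefore also holds on short even rings with length divisible by $q$. On such a ring, a configuration carries the weight per period of its periodic repetition.

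For $q=1$ or $2$, consider the rings $L=2$ and $L=4$. On both, the only configuration with $D=L/2$ is the empty one. Its weight must be $2$ on the first ring and $6$ on the second. But the second weight is the square of the first, which is a contradiction.

For $q=3$, let $\mathcal T_\pm$ be the three-site transfer matrices with a factor $\pm1$ for each excitation. Equation (12) at $z=\pm1$ shows that $\mathcal T_-$ is nilpotent, and that the only nonzero eigenvalue of $\mathcal T_+$ is a simple eigenvalue $\pm8$.

The three-site ring has the empty configuration, of weight $\omega_0$, and three single excitations, of weights $\omega_1,\omega_2,\omega_3$. Taking the traces of $\mathcal T_\pm$ and using non-negativity gives
$$\omega_0=\omega_1+\omega_2+\omega_3=4.$$
On the six-site ring, the configurations with $D=3$ are precisely the doubles of these four. Equation (12) then requires
$$20=\omega_0^2+\omega_1^2+\omega_2^2+\omega_3^2\ge16+\tfrac{16}{3},$$
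which is false. This proves Result 4.

## VI. Conclusions

The su(2) structure behind the Rydberg revivals can be made exact with strictly finite-range, Hermitian couplings, in any dimension. In the chain this requires only rescaling the matrix elements of the PXP model according to Eq. (6). The eigenstates of the tower, the periodic orbit and the spectral gap are then known in closed form. The price is an enlarged unit cell, and Results 3 and 4 show that this price is unavoidable for matrix product orbits.

Some questions remain. Our deformation is of order one, unlike the weak deformation of Ref. [3]. We have not shown that the spectrum outside the tower is thermal. Result 3 does not exclude a translation-invariant finite-range parent whose orbit has unbounded Schmidt rank, and Result 4 does not exclude periods two or three beyond the Jastrow form. It would also be interesting to find a two-dimensional parent in which every PXP matrix element is nonzero.
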